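\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\title[Three-species exclusion with arbitrary rates]{Phase separation in three-species exclusion with arbitrary rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the exclusion process on a ring with three species and six arbitrary positive exchange rates, so that the species need not be ranked by weight. For all cyclic rates and all positive densities, we prove that the stationary state is phase separated, and we give it explicitly up to an exponentially small error. It consists of three pure blocks whose junctions are described by independent random partitions. The currents are then exponentially small, with an explicit exponent, whereas for all other biased rates the largest current decays at most polynomially. This characterises the three-species exclusion processes that jam.
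\end{abstract}

\maketitle

\section{Introduction}

The stationary state of a driven Markov chain with several species is known only for special rates. In most solved cases the species are ranked by weight, and a heavier one has priority over a lighter one. This is so for the multispecies TASEP \cite{FM}, for its inhomogeneous version \cite{AL,AM}, and for the juggling chains of Ayyer, Bouttier, Corteel, Linusson and Nunzi \cite{ABCLN}. It is natural to ask what becomes of the stationary state when the rates are arbitrary.

Already with three species the priorities may be cyclic, as in the game of rock, paper and scissors. Evans, Kafri, Koduvely and Mukamel \cite{EKKM1,EKKM2} predicted that the species then separate into three pure domains, although the dynamics is local and one-dimensional. They proved this for three equal biases (the ABC model) and three equal densities, where the chain is reversible. Blythe and Evans \cite[Section 11.4]{BE} list the nonreversible case among the open challenges of the subject. A matrix product solution is available for a family in which two of the six rates vanish \cite{AHR,RSS}, and much is known when the bias tends to zero with the size of the system \cite{CDE,ACLMMS}. The closest earlier result is due to Misturini \cite{Mis}. It gives phase separation for the ABC model at unequal densities, provided the unfavoured rates are exponentially small in the size of the system.

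In this paper we treat all fixed positive rates. Theorem~\ref{thm:main} describes the stationary distribution whenever the rates are cyclic, and Theorem~\ref{thm:cur} shows that cyclicity is exactly what makes the currents exponentially small. The main difficulty comes from unequal biases. They create bound states of particles which travel over distances exponential in their size, and which could in principle carry energy around the ring.

Section~\ref{sec:model} defines the model and states the results (Section~\ref{sec:def}), introduces two auxiliary chains (Sections~\ref{sec:enr} and~\ref{sec:part}), and reduces the theorems to two estimates (Section~\ref{sec:red}). These are proved in Sections~\ref{sec:entry} and~\ref{sec:exit}. We end with some open problems.

\begin{rem}
As in \cite{ABCLN}, we pass to an enriched chain with monomial weights which lumps to the original one. Ours is reversible, and its energy is the area swept by a lattice path; the path picture goes back to \cite{FF}. Its invariant measure is infinite, however, so lumping alone gives no formula. We compare instead the cost of reaching the separated state with the cost of leaving it, in the spirit of \cite{FW}. We also use G\"artner's exponential transform \cite{Ga} and canonical paths \cite{DS}.
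\end{rem}

\section{Three species with arbitrary rates}\label{sec:model}

\subsection{Definition and stationary distribution}\label{sec:def}

Let $N=N_0+N_1+N_2$. The states are the words $w=w_1\cdots w_N$ on the alphabet $\mathbb Z/3$ with $N_a$ letters $a$, read cyclically. Bond $i$ joins the sites $i$ and $i+1$. Fix six rates $r_{ab}\in(0,1]$, $a\ne b$. In continuous time, each factor $ab$ is swapped to $ba$ at rate $r_{ab}$. The chain is irreducible, and its stationary distribution $\pi$ is invariant under rotation. We put
\[
\ep(a,b)=\log(r_{ba}/r_{ab}),\qquad \ep(a,a)=0,\qquad \beta_{ab}=\beta_{ba}=|\ep(a,b)|,
\]
and call $\beta_{ab}$ the \emph{bias} between $a$ and $b$. Throughout, the rates and $\rho>0$ are fixed, $N_a\ge\rho N$ for all $a$, and $N$ is large. The positive constants $c,C$ depend only on the rates and on $\rho$.

The rates are \emph{cyclic} if the three numbers $\ep(a,a+1)$ are all positive or all negative. Renaming the letters, we then take them positive. We call $01,12,20$ \emph{ascents} and $10,21,02$ \emph{descents}, so that descents are swapped faster than the corresponding ascents.

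A \emph{layout} is a word without descents. It is a cyclic succession of \emph{blocks} (maximal runs) with letters $0,1,2,0,\dots$. Block $i$ has length $\ell_i$, and \emph{junction} $i$ follows it. A layout with three blocks is \emph{sorted}. We \emph{decorate} a junction with a partition $\lambda$ by letting the $j$'th last letter of the left block pass the first $\lambda_j$ letters of the right block. For instance, $\lambda=(2,1)$ turns $0001111$ into $0101011$. Write $\lambda'$ for the conjugate partition. A decoration $(\lambda^{(i)})$ of all the junctions is \emph{admissible} if
\begin{equation}\label{eq:adm}
\lambda^{(i-1)}_1+(\lambda^{(i)})'_1<\ell_i\qquad\text{for all }i,
\end{equation}
that is, if each block keeps a letter between its two mixed ends.

Let $\nu_{ab}(\lambda)$ be the probability on partitions proportional to $e^{-\beta_{ab}|\lambda|}$. It is the limit of the stationary distribution of a geometric juggling chain \cite[Section 2.3]{ABCN}. Pick a sorted word uniformly and decorate its junctions with independent partitions of laws $\nu_{01},\nu_{12},\nu_{20}$, leaving it undecorated if these are not admissible. Let $\pi^*$ be the law of the result, and put
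\[
\Gamma=\min_{a\ne b}\beta_{ab}N_b .
\]

\begin{thm}\label{thm:main}
For all cyclic rates,
\[
\|\pi-\pi^*\|_{\mathrm{TV}}\le\exp\big(-\Gamma+2N^{2/3}\big).
\]
\end{thm}

\begin{exmp}
Each sorted word has stationary probability asymptotic to
\[
\frac1N\prod_{j\ge1}(1-e^{-j\beta_{01}})(1-e^{-j\beta_{12}})(1-e^{-j\beta_{20}}),
\]
whatever the densities. For equal biases and equal densities this is the formula of \cite{EKKM2}.
\end{exmp}

Let $j_a$ be the stationary net rate at which letters $a$ cross a given bond to the right, and put $\Delta_a=\sum_b\ep(a,b)N_b$.

\begin{thm}\label{thm:cur}
\begin{enumerate}
\item[(i)] If the rates are cyclic, then $\max_b|j_b|\le\exp(-\Gamma+3N^{2/3})$. If moreover the minimum defining $\Gamma$ is attained by a pair $(a,b)$ with $|\Delta_a|\ge1$, then $\max_b|j_b|\ge cN^{-3}e^{-\Gamma}$.
\item[(ii)] If the rates are not cyclic and some bias is nonzero, then $\max_b|j_b|\ge cN^{-3}$.
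\end{enumerate}
\end{thm}

If all biases vanish, $\pi$ is uniform and there is no current.

\begin{rem}
By lumping, both theorems apply to any number of species divided into three families, provided the rates between different families depend only on the families. The rates inside a family may be arbitrary.
\end{rem}

Except in the proof of Theorem~\ref{thm:cur}(ii), the rates are cyclic from now on. Rotating the names of the letters, and if necessary reflecting the ring while exchanging the names $0$ and $1$, we may assume that
\begin{equation}\label{eq:order}
\beta_{01}\le\beta_{02}\le\beta_{12}.
\end{equation}

\subsection{The enriched Markov chain}\label{sec:enr}

Let $g=0^{N_0}1^{N_1}2^{N_2}$. Let $e_0,e_1,e_2$ be the basis of $\mathbb Z^3$, and extend $\ep$ to an antisymmetric bilinear form by $\ep(e_a,e_b)=\ep(a,b)$. An \emph{enriched state} is a word $w$ together with vectors $J(i)\in\mathbb Z^3$ of sum zero, one for each bond, such that
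\begin{equation}\label{eq:cons}
J(i)-J(i-1)=e_{g_i}-e_{w_i}.
\end{equation}
The swap $ab\to ba$ at bond $i$ keeps its rate and adds $e_a-e_b$ to $J(i)$. Thus $J$ records the currents. For a set $I$ of sites, define the \emph{energy}
\[
H_I=\sum_{i\in I}\phi_i,\qquad \phi_i=\tfrac14\,\ep\big(J(i-1)+J(i),\,e_{w_i}+e_{g_i}\big),
\]
and let $H$ be the energy of the whole ring.

The swap $ab\to ba$ at bond $i$ affects only $\phi_i$ and $\phi_{i+1}$. With $v=e_a-e_b$, four times the change in their sum is, by \eqref{eq:cons},
\begin{multline*}
\ep\big(J(i+1)-J(i-1),v\big)+\ep\big(v,e_a+e_b+e_{g_i}+e_{g_{i+1}}\big)\\
=2\ep(v,e_a+e_b)=4\ep(a,b).
\end{multline*}
Hence the enriched chain is reversible for the infinite measure $\mu=e^{-H}$. Likewise, an interval $I$ whose two end bonds are closed evolves reversibly for $e^{-H_I}$. We use two standard facts.

\begin{lem}\label{lem:rev}
Consider a chain which is reversible for $e^{-H}$ and whose nonzero rates lie in $[c,1]$.
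\begin{enumerate}
\item[(i)] If the total rate out of $y$ is at most $N$, the probability of going from $x$ to $y$ before time $T$ is at most $2N(T+1)e^{H(x)-H(y)}$.
\item[(ii)] Let $\cR$ be a finite set. Suppose that each $y\in\cR$ is joined to the complement of $\cR$ by a path on which $H\le H(y)+h$. Then the mean exit time from $\cR$ is at most $t_0=C|\cR|^2e^h$, and the exit time exceeds $2ut_0$ with probability at most $2^{-u}$ for every integer $u\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At any time the chain is at $y$ with probability at most $e^{H(x)-H(y)}$. Once there, it spends a mean time at least $1/2N$ at $y$ during the next time unit.

(ii) The mean time spent at $y$ before the exit is at most $e^{-H(y)}$ times the effective resistance between $y$ and the complement \cite[Chapter 9]{LPW}. This resistance is at most that of a self-avoiding path, hence at most $C|\cR|e^{H(y)+h}$. Sum over $y$ and iterate Markov's inequality.
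\end{proof}

\subsection{The chain on partitions}\label{sec:part}

As long as a decoration is admissible, its partitions evolve independently. At a junction $ab$, each addable box is added at rate $r_{ab}$ and each removable box is removed at rate $r_{ba}$. This chain is reversible for $\nu_{ab}$. Write $\beta=\beta_{ab}$, and put $m=\lceil\log^2N\rceil$.

\begin{lem}\label{lem:part}
\begin{enumerate}
\item[(i)] The probability that $\lambda_1$ reaches $\lambda_1(0)+u$ before time $T$ is at most $(|\lambda(0)|+T)e^{-\beta u}$. The same holds for $\lambda_1'$.
\item[(ii)] If $\lambda(0)$ fits in an $N\times N$ square and $t\ge N^2$, then $\lambda(t)$ fits in an $m\times m$ square with probability at least $1-N^{-2}$.
\item[(iii)] If $\lambda(0)=\emptyset$, the law of $\lambda(t)$ is within $Ce^{-ct}$ of $\nu_{ab}$ in total variation.
\end{enumerate}
\end{lem}

\begin{proof}
Let $xy=e^\beta$ and $W=\sum_{(i,j)\in\lambda}x^iy^j$. By induction on $|\lambda|$, the weight of the addable boxes minus $xy$ times that of the removable boxes is $xy-(x-1)(y-1)W$. So the generator satisfies
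\begin{equation}\label{eq:CH}
\cL W=r_{ba}-r_{ab}(x-1)(y-1)W.
\end{equation}
For $x=1$, the process $W-r_{ba}t$ is a supermartingale, and (i) follows.

For $x=y=e^{\beta/2}$ we get $\Ex W(t)\le e^{-ct}W(0)+C$, and (ii) follows from Markov's inequality. For (iii), give each box its own clocks and couple with a stationary copy $\tilde\lambda\supset\lambda$. By \eqref{eq:CH}, $\Ex[W(\tilde\lambda(t))-W(\lambda(t))]\le e^{-ct}\,\Ex W(\tilde\lambda(0))$. The last mean is finite, since the box $(i,j)$ is present with probability at most $Ce^{-\beta ij}$. Every box has weight at least $1$, whence (iii).
\end{proof}

The first failure of \eqref{eq:adm} is called a \emph{contact} in block $i$. If this block has letter $b$, its \emph{height} is
\[
\gamma_i=\ell_i\min(\beta_{b-1,b},\beta_{b,b+1}).
\]
For a sorted word, $\min_i\gamma_i=\Gamma$. Suppose that the partitions start with at most $u$ boxes each. Then
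\begin{equation}\label{eq:contact}
\Pb(\text{contact in block $i$ before time $T$})\le Ce^{Cu}\,T\ell_i\,e^{-\gamma_i}.
\end{equation}
Indeed, the initial law of the two partitions involved is at most $Ce^{Cu}$ times their stationary law. Since $\nu_{ab}(\lambda_1=v)\le e^{-\beta_{ab}v}$, and likewise for $\lambda'_1$, the left side of \eqref{eq:adm} equals $\ell_i-1$ with stationary probability at most $C\ell_ie^{-\gamma_i}$. It then increases at rate at most $2$.

\subsection{Reduction to two estimates}\label{sec:red}

Let $\tau_G$ be the hitting time of the set $G$ of sorted words, and $\tau^+$ the first visit to $G$ after the first jump. From now on $T=\exp(N^{2/3})$.

\begin{prop}\label{prop:entry}
For every word $w$, $\Ex_w\tau_G\le\exp(CN\log^{25}N)$.
\end{prop}

\begin{prop}\label{prop:exit}
We have $\Pb_g(\tau^+>T)\le\exp(-cN\log^{26}N)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
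The successive excursions from $G$ are independent and identically distributed up to rotation. By the ergodic theorem and the two propositions,
\[
\Pb_\pi(\tau_G>T)\le\frac{\Ex_g(\tau^+-T)_+}{\Ex_g\tau^+}\le C\,\Pb_g(\tau^+>T)\max_w\Ex_w\tau_G\le e^{-N\log N}.
\]
Under $\Pb_\pi$, the word at time $\tau_G$ is uniform on $G$ and independent of $\tau_G$. From that time on, couple the chain with three partition chains started from $\emptyset$. By \eqref{eq:contact}, a contact occurs before time $2T$ with probability at most $CTNe^{-\Gamma}$. If $\tau_G\le T$, the partitions at time $2T$ are within $Ce^{-cT}$ of equilibrium by Lemma~\ref{lem:part}(iii). The word at time $2T$ has law $\pi$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cur}]
We have $Nj_a=\Ex_\pi F$, where $F(w)$ is the total signed rate at which letters $a$ move, so that $|F|\le N$. For an admissibly decorated sorted word, $F$ is a signed sum of the drifts of $|\lambda|$ at two junctions. These drifts are $O(1+|\lambda|)$ and have stationary mean zero. The decoration is inadmissible with probability at most $CNe^{-\Gamma}$. Hence $|\Ex_{\pi^*}F|\le CN^3e^{-\Gamma}$, and the upper bound follows from Theorem~\ref{thm:main}.

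For the lower bounds we allow any rates. Consider the entropy production
\[
\sigma=\sum_{\{w,w'\}}(f-f')\log(f/f')\ge4\sum_{\{w,w'\}}\big(\sqrt f-\sqrt{f'}\big)^2,
\]
where $f$ and $f'$ are the two stationary fluxes between $w$ and $w'$. It equals the mean rate of decrease of $H$. Adding $v$ to every $J(i)$ adds $\sum_av_a\Delta_a$ to $H$. Therefore $\sigma=-\sum_aj_a\Delta_a\le CN\max_a|j_a|$.

Carry one letter once around the ring, starting from a word $w$. This gives a path $w=w^0,w^1,\dots$ of at most $N$ swaps, which ends at a rotation of $w$. Let $E_t$ be the energy gained after $t$ swaps. Suppose that $E_t\le h$ throughout and that the final value is at most $-1$. Apply the Cauchy--Schwarz inequality to the increments of $e^{E_t/2}\sqrt{\pi(w^t)}$. It gives
\[
\pi(w)\le CNe^{h}\sum_{\text{edges of the path}}\big(\sqrt f-\sqrt{f'}\big)^2 .
\]
In case (i), take $w=g$ and carry a letter $a$ first across the block $b$. Then $h=\Gamma$, the final value is $-|\Delta_a|$, and $\pi(g)\ge c/N$ by Theorem~\ref{thm:main}. So $\sigma\ge cN^{-2}e^{-\Gamma}$.

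In case (ii), some letter $a$ has $\ep(a,b)\le0$ for all $b$, with one strict inequality. Carry the first $a$ of $w$ to the right, so that $h=0$, and sum over $w$. Each edge lies on at most $N$ of these paths, so $\sigma\ge cN^{-2}$.
\end{proof}

\section{Reaching the sorted words}\label{sec:entry}

We prove Proposition~\ref{prop:entry} by removing the blocks of a layout three at a time. A step has \emph{cost} $\chi$ if the chain achieves it within time $e^{CN}$ with probability at least $e^{-\chi}$. Costs add up, by the Markov property. Two kinds of step will be used constantly.

\emph{Forcing.} The total jump rate is at most $N$. So any prescribed sequence of $u$ swaps is performed in time $u/N$ with probability at least $(c/N)^u$.

\emph{Relaxing.} A decorated layout is \emph{calm} if all its partitions fit in an $m\times m$ square. It has \emph{margin} $u$ if \eqref{eq:adm} holds with $\ell_i-2u$ in place of $\ell_i$. Suppose that the margin is $u\ge m$. By Lemma~\ref{lem:part}, a contact occurs before time $N^5$ with probability at most $N^7e^{-cu}$, and the word is calm at any given time in $[N^2,N^5]$ with probability at least $1/2$.

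\subsection{One letter at a junction}

The following lemma says that a single letter cannot tow others very far from a junction. Put $D=m^{10}$. Let $b=a+1$ and $b'=a+2$. Consider the chain on $\mathbb Z$ whose states are a junction $\cdots bb\,b'b'\cdots$, decorated with $\lambda$, in which one letter $a$ is inserted. Let $u$ be the number of letters $b'$ to the left of $a$, let $v$ be the number of letters $b$ to its right, and let $z=u-v$.

\begin{lem}\label{lem:one}
Suppose that initially $|\lambda|+|z|\le3m^4$. With probability at least $1-e^{-m^4}$, the quantity $|z|$ reaches $D$ before time $T_1=e^{m^6}$, and $\lambda_1,\lambda_1'\le D/2$ until then.
\end{lem}

\begin{proof}
The chain is reversible, with energy $\beta_{bb'}|\lambda|-\beta_{ab'}u-\beta_{ab}v$, and $uv\le|\lambda|$. Hence, for a large constant $C_1$, the energy exceeds $D$ when $|z|\le D$ and $|\lambda|\ge C_1D$.

The set $\{|z|<D,\ |\lambda|<C_1D\}$ has at most $e^{C\sqrt D}$ elements. From any of them, $a$ can walk out while the energy rises by at most $C\min(u,v)\le C\sqrt D$. By Lemma~\ref{lem:rev}, except with probability $e^{-cD}$, the chain leaves this set before time $T_1$, and does so with $|z|=D$. It remains to bound $\lambda_1$ up to the exit time, the case of $\lambda_1'$ being symmetric.

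The \emph{depth} of a letter $b$ is the number of letters $b'$ to its left. Call a time \emph{critical} if $a$ is adjacent to a $b$ of depth at least $D/4$. At a critical time before the exit, at most $n_0=\lceil4C_1\rceil$ letters $b$ lie to the right of $a$. We claim that, with probability at least $c$, the remaining critical time is then at most $n_0+1$.

Fix a large constant $R$. During one time unit, prescribe that $a$ moves right until it has $R$ letters $b'$ immediately to its left and a $b'$ to its right, and that no other swap occurs nearby. Only boundedly many bonds are involved, so this has probability at least $c$. Then let the chain run until $a$ is next adjacent to a $b$. Put $\Psi=\sum e^{-\theta d}$, where the sum is over the letters $b$ to the left of $a$ and $d$ is their distance to $a$. During this run, the moves of $a$ contribute at most $-c\theta\Psi$ to $\cL\Psi$ when $\theta$ is small. A maximal run of $l$ letters $b$ ending at distance $d$ contributes at most
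\[
r_{bb'}(e^\theta-1)e^{-\theta d}(1-e^{-\theta l}),
\]
because $r_{b'b}\ge r_{bb'}$. This is $O(\theta^2)$ times its share of $\Psi$. So $\Psi$ is a supermartingale for a small constant $\theta$. If $R$ is large, then with probability at least $1/2$ the run is not ended by a $b$ coming from the left. If it is ended by a $b$ on the right, we start again, and $a$ passes that letter. After at most $n_0+1$ repetitions no $b$ is left on the right, which proves the claim.

It follows that the total critical time $\kappa$ before the exit has an exponential tail. With $\beta=\beta_{bb'}$, it exceeds $\beta D/8$ with probability at most $e^{-cD}$. Now let $W=\sum_{(i,j)\in\lambda}e^{\beta j}$. The letter $a$ blocks at most one corner of $\lambda$, so \eqref{eq:CH} gives
\[
\cL W\le1+e^{\beta D/4}+W\,\mathbf 1_{\text{critical}}.
\]
Thus $We^{-\kappa}-2e^{\beta D/4}t$ is a supermartingale. The probability that $\lambda_1$ reaches $D/2$ before time $T_1$, while $\kappa\le\beta D/8$, is therefore at most $3T_1e^{-\beta D/8}$.
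\end{proof}

\subsection{Transfers}

A \emph{transfer across block $i$} moves one letter from block $i-1$ to block $i+2$, or from block $i+1$ to block $i-2$. Its \emph{barrier} is $\ell_i$ times the bias between the moving letter and the letter of block $i$. The least of all barriers is $\gamma=\min_i\gamma_i$.

\begin{lem}\label{lem:transfer}
Start from a calm word with at least six blocks, all of length at least $m^{11}$. Consider a transfer across block $i$ with barrier $\gamma+\xi$. A calm word whose layout results from this transfer is reached
\begin{enumerate}
\item[(a)] at cost $C\ell_i\log N$;
\item[(b)] at cost $\xi+Cm^3$;
\item[(c)] at cost $N^{-3}$, if every other transfer has a barrier larger by at least $m^4$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry we may suppose that the letter moves to the right.

(a) Force the partitions at junctions $i-1,i,i+1$ to be empty. Force the last letter of block $i-1$ across block $i$, and $5m$ sites further. The result is the new layout with a column of $\ell_{i+1}-5m$ boxes at junction $i+1$. It has margin $m$, and we relax.

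(b) We first bound from below the probability of an \emph{attempt} lasting for a time $3N^2$. Let $\varrho$ be the partition with a single row, of length $\ell_i-5m$, at junction $i-1$. By Lemma~\ref{lem:part}, with probability at least $1/2$, the partition chain started from $\varrho$ keeps at most $m+1$ rows and $\ell_i-4m$ columns up to time $N^2$, and ends in the $m\times m$ square. Some endpoint $\lambda^0$ thus has probability at least $4^{-m}/2$. By reversibility, the chain goes from $\lambda^0$ to $\varrho$ under the same constraints with probability at least $e^{-\gamma-\xi}4^{-m}/2$.

The attempt forces $\lambda^{(i-1)}$ to $\lambda^0$ and then lets it grow to $\varrho$ in this way. Meanwhile the other partitions stay in the $2m\times2m$ square and end calm, which has probability at least $1/2$. It then finishes as in (a), with $O(m^2)$ forced swaps, and relaxes until time $3N^2$. Its probability is at least $e^{-\gamma-\xi-m^3}$.

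Now observe the chain at multiples of $3N^2$, and call a \emph{round} the period until the word is seen calm again. By \eqref{eq:contact} and Lemma~\ref{lem:part}(ii), except with probability $e^{-\gamma+m^3}$, a round has no contact and lasts at most $N^5$. It then leaves the layout unchanged, and we begin a new round. A round ends with a successful attempt with probability at least $e^{-\gamma-\xi-m^3}$. Comparing these two bounds over $e^{CN}$ rounds gives (b).

(c) Here $\xi=0$. The two barriers of block $i$ differ, so the bias $\beta$ at junction $i-1$ is strictly less than the bias $\beta'$ at junction $i$. Let $\tilde\lambda$ be $\lambda^{(i-1)}$ without its first row. Call a contact \emph{typical} if it occurs in block $i$ while $\tilde\lambda$ and all the other partitions have at most $m^4$ boxes. Just before a contact in block $i$, the stationary weight of the pair $(\lambda^{(i-1)},\lambda^{(i)})$ is at most
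\[
Ce^{-\gamma}\,e^{-\beta|\tilde\lambda|}\,e^{-(\beta'-\beta)|\lambda^{(i)}|}.
\]
The proof of \eqref{eq:contact}, together with the hypothesis on the other blocks, shows that an atypical contact occurs before time $N^5$ with probability at most $e^{-\gamma-cm^4}$.

After a typical contact, the moving letter and junction $i$ evolve as in Lemma~\ref{lem:one}, independently of $\tilde\lambda$ and of the other partitions. By Lemma~\ref{lem:part}(i), these stay within distance $2D$ of their junctions up to time $T_1$, except with probability $e^{-cD}$. When $|z|$ reaches $D$, the word is a decoration of the old layout (if $z=-D$) or of the new one (if $z=D$), with margin $D/5$. We prolong the round until this decoration is seen calm. Given the typical contact, all of this succeeds except with probability $2e^{-m^4}$.

A round therefore departs from this description with probability at most $e^{-\gamma-cm^4}$. During an attempt, $z$ does not reach $-D$. So a round ends with the new layout with probability at least $\frac12e^{-\gamma-m^3}$. Comparing these bounds over $e^{CN}$ rounds gives (c).
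\end{proof}

\subsection{Removing blocks}

\begin{lem}\label{lem:elim}
Start from a calm word with $s\ge6$ blocks, all of length at least $m^{12}$. Let block $i$ have minimal height, and put $L=\min(\ell_{i-1},\ell_{i+1})$. At cost $Cm^{11}L$, the chain reaches a calm word with $s-3$ blocks, all of length at least $m^{12}$. Their lengths differ by $O(\ell_i)$ in total from
\begin{equation}\label{eq:merge}
\dots,\ \ell_{i-3},\ \ell_{i-2}+\ell_{i+1},\ \ell_{i-1}+\ell_{i+2},\ \ell_{i+3},\ \dots
\end{equation}
\end{lem}

\begin{proof}
Note that $\ell_i\le CL$. Two adjacent blocks are \emph{matched} if the bias between their letters takes the least value $\beta_{01}$. Below, (a), (b) and (c) refer to Lemma~\ref{lem:transfer}.

\emph{Step 1.} Using (a), move $O(m^4)$ letters of block $i$ across its shorter neighbour, until $\gamma_i$ is below all the other heights by at least $m^4$.

\emph{Step 2.} Let $j$ be the neighbour of $i$ having the smaller bias with it, or the shorter neighbour if the two biases are equal. Transfer letters of block $j$ across block $i$ as long as $\gamma_j\ge\gamma_i+m^4$. If the two biases differ, the two barriers of block $i$ differ by at least $c\ell_i>m^4$, and (c) applies. Otherwise there are at most $L$ transfers, and we use (b) with $\xi=0$.

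\emph{Step 3.} If $i$ and $j$ are matched, go to Step 4. If not, make $O(m^4)$ more transfers by (b), with $\xi\le2m^4$, until $\gamma_j\le\gamma_i-m^4$. The least bias involves neither of the pairs containing the letter of block $i$. So $j$ is matched with its other neighbour $j'$, and this bias is strictly smaller than the other two. Using (c), transfer letters of block $j'$ across block $j$ as long as $\gamma_{j'}\ge\gamma_j+m^4$.

\emph{Step 4.} We now have a matched pair of blocks of length $O(\ell_i)$, and the shorter of them has minimal height. Using (b) with $\xi=0$, repeatedly transfer a letter of the longer across the shorter, until both have length $p=m^{11}$. Let $a,a+1$ be their letters and $b=a+2$. Empty the nearby partitions, and force
\[
b^{2m}\,a^p\,(a+1)^p\,b^{2m}\ \longrightarrow\ (a+1)^p\,b^{4m}\,a^p .
\]
The result is a decoration, with margin $m$, of a layout with three blocks fewer. We relax.

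The costs add up to at most $Cm^{11}L$, since $L\ge m^{12}$. Each new block contains an old block other than $i$ which has lost no letter. Finally, all but $O(\ell_i)$ letters of block $i+1$ end up with those of block $i-2$, and likewise for blocks $i-1$ and $i+2$. This gives \eqref{eq:merge}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entry}]
Put $p=m^{12}$. We first reach a calm word whose blocks have length at least $p$. Read the word linearly, and force $2p$ letters of each kind to its right end. Cut the rest, from the left, into minimal segments containing at least $2p$ letters of each kind, followed by a remainder. In each segment, force $2p$ letters of each kind to the right end; what is left uses at most two kinds of letter. In the remainder, some kind occurs fewer than $2p$ times, and we force these letters to the right end.

The word is now $u_1v_1\cdots u_tv_t$. Here $u_j$ is a word on some alphabet $\{a_j,a_j+1\}$, and $v_j$ has between $2p$ and $4p$ letters of each kind. Rearrange $v_j$ into three, four or five runs of length at least $p$, without descents, beginning with $a_j+1$ and ending with $a_{j+1}$ (indices modulo $t$). The result is a decorated layout with margin $m$, and we relax. We have forced $O(pN)$ swaps, at cost $CN\log^{25}N$.

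Next apply Lemma~\ref{lem:elim} until three blocks are left, and force the three partitions to be empty. To bound the sum of the quantities $L$, consider
\[
\Phi=\sum_j\ell_j\log_2\ell_j+\sum_j\min(\ell_j,\ell_{j+1})\in[0,\,N\log_2N+N].
\]
Up to an error $O(\ell_i\log N)$, we may compute the change in $\Phi$ as if $\ell_i$ were zero and \eqref{eq:merge} were exact. Write $(x,y,u,v)=(\ell_{i-2},\ell_{i-1},\ell_{i+1},\ell_{i+2})$, and assume by symmetry that $L=u\le y$. The first sum increases by at least $2\min(x,u)+2\min(y,v)$. The second increases by at least
\[
\min(x+u,y)-\min(x,y)-\min(u,v)\ge u-\min(x,u)-\min(y,v).
\]
So $\Phi$ increases by at least $L-C\ell_i\log N$. As $\ell_i\le CN/s$ when there are $s$ blocks, we obtain $\sum L\le CN\log^2N$.

From any word, $G$ is thus reached within time $e^{CN}$ with probability at least $\exp(-CN\log^{25}N)$. The proposition follows.
\end{proof}

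\section{Staying near the sorted words}\label{sec:exit}

The enriched chain can lose energy indefinitely by circulating letters around the ring. We must show that the energy so released cannot be used to dissolve a block. We do this by cutting the ring into arcs which are closed most of the time.

Start the enriched chain from $(g,0)$. In this section ``block $b$'' means the set of sites where $g$ has the letter $b$. Put
\[
k=\lceil\log^{26}N\rceil,\quad n=\lceil\log^{27}N\rceil,\quad Z=n^{10},\quad M=\lceil N^{3/4}\rceil,\quad \delta=\frac{\rho\beta_{01}}{10\beta_{12}}.
\]

\subsection{The basin}

Let $S(w)$ be the sum, over all letters, of the distance to their own block. A letter outside its own block is \emph{foreign}. For $b=1,2$, the \emph{core} of block $b$ consists of its sites at distance at least $\delta N$ from its ends. The parts of the cores within $2\delta N$ of an end of their block are the four \emph{flanks}. The \emph{basin} $\cR$ is the set of enriched states such that
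\begin{equation}\label{eq:basin}
S\le\delta nN,\qquad H\ge-nN,\qquad |J(i)|\le Z\ \text{ in both cores}.
\end{equation}
In $\cR$, each core contains at most $n$ foreign letters, and there are $O(\sqrt{nN})$ foreign letters in all. Hence $|\cR|\le\exp(N^{0.6})$. Let $\tau$ be the exit time from $\cR$.

\begin{lem}\label{lem:sort}
Every $x\in\cR$ is joined to a state with a sorted word by a path which swaps at most $N^{0.6}$ ascents and uses each bond of the cores at most $Cn$ times.
\end{lem}

\begin{proof}
Extend the word periodically and number the blocks by $\mathbb Z$. A letter lying in block $l$ receives the label among $l-1,l,l+1$ that is congruent to it modulo $3$. Sort the labels by swapping adjacent inversions, periodically. This ends with a sorted word.

The labels in an inversion differ by $1$ or $2$. In the first case the swap is that of a descent. In the second case both letters are foreign in the same block, and one of them is at distance at least $cN$ from its own block. There are $O(n\sqrt{nN})$ such pairs.

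A letter that starts in its own block moves by $O(\sqrt{nN})$ sites only. A foreign letter has inversions on one side only, so it moves monotonically towards its own block. Hence every swap at a bond of a core is the unique crossing of that bond by one of the $O(n)$ letters that start at distance at least $\delta N/2$ from their own block.
\end{proof}

Choose a bond in each flank. These four bonds cut the ring into an arc $I_1$ inside block $1$, an arc $I_2$ inside block $2$, an arc $I_0$ containing block $0$, and a fourth arc which we do not need.

\begin{lem}\label{lem:geo}
If $x\in\cR$ and $H,H_{I_0},H_{I_1},H_{I_2}$ are all at most $kN$ at $x$, then $S(x)\le CkN$ and $H(x)\ge-CkN$.
\end{lem}

\begin{proof}
Let $y$ be the end of the path of Lemma~\ref{lem:sort}, and let $P$ be the number of its swaps. A swap at an end bond of $I_b$ changes $H_{I_b}$ by $O(Z)$. Therefore
\begin{equation}\label{eq:path}
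H_{I_b}(y)\le H_{I_b}(x)+CN^{0.6},\qquad H(y)+cP\le H(x)+CN^{0.6}.
\end{equation}

The word of $y$ is $g$ rotated by $\sigma=O(\sqrt{nN})$ sites. By \eqref{eq:cons}, there is a vector $v$ such that $J=v+\sigma e_b$ in block $b$, except within $|\sigma|$ sites of its ends. Since $|J|\le2Z$ in both cores, $\sigma$ and $v$ are $O(Z)$. With $t_b=\ep(v,e_b)$, every set of sites $I$ thus satisfies
\[
H_I(y)=\sum_b|I\cap\text{block }b|\;t_b+O(Z^2).
\]
The vector $(\beta_{12},\beta_{02},\beta_{01})$ lies in the kernel of $\ep$, so
\[
\beta_{12}t_0+\beta_{02}t_1+\beta_{01}t_2=0.
\]

The bounds \eqref{eq:path} for $I_1$ and $I_2$ give $t_1,t_2\le Ck$. Eliminating $t_0$, the bound for $I_0$ reads
\[
\Big(N_0\frac{\beta_{02}}{\beta_{12}}-d_1\Big)t_1+\Big(N_0\frac{\beta_{01}}{\beta_{12}}-d_2\Big)t_2\ge-2kN,
\]
where $0\le d_1,d_2\le2\delta N+1$. Both coefficients are at least $cN$, by the choice of $\delta$. So every $t_b$ is $O(k)$, and $|H(y)|\le CkN$. Now \eqref{eq:path} gives $H(x)\ge-CkN$ and $P\le CkN$. Finally, $S(x)\le2P+C\sigma^2$.
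\end{proof}

\subsection{Leading swaps}

Consider a bond of the core of block $b$, at distance more than $M$ from the ends of the core. A swap at this bond, in either direction, is \emph{leading} in the following two cases:
\begin{itemize}
\item it exchanges $b$ and $b-1$, and the $M$ sites to the left contain no $b-1$;
\item it exchanges $b$ and $b+1$, and the $M$ sites to the right contain only $b$.
\end{itemize}
Let $\Lambda_t$ be the number of leading swaps up to time $t$.

\begin{lem}\label{lem:lead}
The probability that $\Lambda$ reaches $n^4N$ before time $\tau\wedge T$ is at most $e^{-nN}$.
\end{lem}

\begin{proof}
Let $\{x,x'\}$ be a leading edge meeting $\cR$, where $x$ contains the descent. We construct a path $x=x_0,x_1,\dots,x_M$ with
\begin{equation}\label{eq:down}
H(x_j)\le H(x)-c\,(j-2n)_+ .
\end{equation}
In the second case, slide the letter $b+1$ to the right. In the first case, write $a=b-1$ and $a'=b+1$, and slide the pair $ba$ to the left by the moves
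\[
b\,ba\to ba\,b,\qquad\qquad a'\,ba\to b\,a'a\to ba\,a' .
\]
The first move lowers the energy by $\beta_{ab}$. The second lowers it by $\beta_{ba'}$ and then raises it by $\beta_{aa'}$. For $b=1$ and $b=2$ we have $\beta_{aa'}\le\beta_{ba'}$, by \eqref{eq:order}. The second move is used at most $n$ times, and \eqref{eq:down} follows. The index $j$ and the edge $(x_j,x_{j+1})$ determine the leading edge up to boundedly many choices.

Let $\cE$ be the Dirichlet form of the enriched chain and $\|\cdot\|$ the norm of $\ell^2(\mu)$. Let $f$ vanish outside $\cR$. Write $f(x)$ as $f(x_M)$ plus the increments along the path, and apply the Cauchy--Schwarz inequality with the weights $e^{-c(j-2n)_+/2}$, whose sum is $O(n)$. Summing over the leading edges gives
\[
\sum\mu(x)f(x)^2\le Cn^2\,\cE(f)+CNe^{-cM}\|f\|^2 .
\]

Let $\cL_\theta$ be the generator killed outside $\cR$, with its off-diagonal entries on leading edges multiplied by $e^\theta$. It is symmetric in $\ell^2(\mu)$. Since $2f(x)f(x')\le3f(x)^2+(f(x)-f(x'))^2$, the last display gives $\langle f,\cL_\theta f\rangle\le\|f\|^2/T$ for $\theta=c/n^2$. By the Feynman--Kac formula,
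\[
\Ex\big[e^{\theta\Lambda_t};\,t<\tau\big]\le e^{t/T}\mu(\cR)^{1/2}\le e^{t/T}e^{nN}.
\]
After $\Lambda$ reaches $n^4N$, the chain stays still for a time $1/N$ with probability at least $1/e$. Integrating over $t\le T+1$, we bound the probability in question by $CNTe^{nN-cn^2N}$.
\end{proof}

\subsection{Cuts and epochs}

Put $d=5(n+2)M$ and $L=(n+1)(2d+1)$. Pack each flank with disjoint intervals of $3L$ sites, called \emph{zones}, and fix one zone in each flank. In any state of $\cR$, the middle third of a zone of block $b$ contains a run of $2d$ letters $b$. Place a \emph{cut} at the central bond of the first such run.

The \emph{gap} of a foreign letter is the number of letters $b$ between it and the cut. An \emph{epoch} lasts until some foreign letter has gap $M$ with respect to one of the four cuts. We then place four new cuts and begin a new epoch. No swap occurs at a cut during its epoch.

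\begin{lem}\label{lem:epoch}
An epoch completed before time $\tau$ contains at least $M$ leading swaps in one of the four zones.
\end{lem}

\begin{proof}
Suppose not, and consider the cut at which the epoch ends, in block $b$. All gaps are initially at least $d$. Equal letters keep their order, and the swaps considered below all take place in the zone.

Take the first letter $b-1$ to the right of the cut. Every swap that lowers its gap below $d$ is leading, so its gap stays above $d-M$.

Number the letters $b-1$ to the left of the cut outwards, and let $g_j$ be the least gap of the $j$'th during the epoch. If $g_j\le d-M$, this letter made swaps lowering its gap to each of $g_j,\dots,g_j+M-1$. One of them is not leading, so $g_{j+1}\le g_j+2M$. If $g_1\le d_1:=d-2(n+1)M$, we get $g_{n+1}<d$. At some time there are then $n+1$ foreign letters in the core, which is impossible. So all the letters $b-1$ keep a gap above $d_1$.

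At gaps up to $d_1$, the only foreign letters are therefore the $b+1$. The mirror image of the same argument applies to them, with $d_1-2M$ in place of $d$. It shows that their gaps stay above $d_1-2(n+2)M>M$. So the epoch cannot have ended.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
We first show that $\Pb(\tau\le T)\le e^{-ckN}$. Put $K=n^7$. Fix a zone in each flank, and define $I_0,I_1,I_2$ using one fixed bond of each zone. Epochs are stopped at time $\tau\wedge T$.

During an epoch, let $I_b'$ be the arc between the cuts that corresponds to $I_b$. It evolves as a closed reversible chain and visits at most $|\cR|$ possible words. Let $Y\ge0$ be the largest increase of $H_{I'_b}$ from the start of the epoch. By Lemma~\ref{lem:rev}(i), conditionally on the past,
\[
\Pb(Y\ge u)\le CNT|\cR|e^{-u},\qquad\text{so that}\qquad \Ex\,e^{Y/2}\le\exp(N^{0.7}).
\]
The sum of $Y$ over the first $K$ epochs therefore exceeds $kN/2$ with probability at most $e^{-kN/5}$. The arcs $I_b$ and $I_b'$ differ by at most $6L$ sites, each with $|\phi_i|\le CZ$, and $KLZ=o(N)$. Outside that event, $H_{I_b}\le kN$ throughout the first $K$ epochs.

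We take a union bound over $b$ and over the at most $N^4$ choices of zones, and we use Lemmas~\ref{lem:rev}(i) and~\ref{lem:lead}. Except with probability $e^{-ckN}$, the following hold up to time $\tau\wedge T$:
\begin{itemize}
\item for every choice of zones, $H_{I_0},H_{I_1},H_{I_2}\le kN$ during the first $K$ epochs;
\item $H\le kN$;
\item there are at most $n^4N$ leading swaps.
\end{itemize}

Work on this event. Each flank contains at least $cN/L$ zones, so we may choose in it a zone with at most $Cn^4L$ leading swaps. For this choice, Lemma~\ref{lem:epoch} bounds the number of epochs by $Cn^4L/M+1<K$. Lemma~\ref{lem:geo} then gives $S\le CkN$ and $H\ge-CkN$ at all times before $\tau\wedge T$.

Moreover, $J$ is constant at a cut during an epoch, and by \eqref{eq:cons} it varies by $O(n)$ along a core. So $|J(i)|\le CnK$ in both cores. All three conditions of \eqref{eq:basin} thus hold with half their bounds, and no single swap can leave $\cR$. Hence $\tau>T$.

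Finally, apply Lemma~\ref{lem:rev}(ii) to the set of states of $\cR$ whose word is not sorted. By Lemma~\ref{lem:sort} we may take $h=CN^{0.6}$. The chain therefore stays in this set for a time $T/2$ with probability at most $2^{-N^2}$. Its first jump occurs after time $T/2$ with probability at most $e^{-cT}$. Outside these events, $\tau>T$ implies $\tau^+\le T$.
\end{proof}

\section{Open Problems}

We have not treated four or more species with general rates. There, a particle may be trapped at a junction between two other species, and several cyclic orders may compete. We do not know for which rates the currents are exponentially small. With three species, we expect that the factor $\exp(2N^{2/3})$ in Theorem~\ref{thm:main} can be replaced by a power of $N$, and that the currents are of order one when the three biases form a total order.

The time bound of Proposition~\ref{prop:entry} is also far from the expected one. It would be interesting to prove that the blocks grow logarithmically in time, as predicted in \cite{EKKM2}, and to decide whether the chain on the infinite line has a homogeneous stationary state containing all three species.

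\end{document}
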